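\documentclass[runningheads]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,mathpartir,stmaryrd,booktabs}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Fw}{\mathsf{F}}
\newcommand{\Bw}{\mathsf{B}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\QBUAd}{QBUA\textsuperscript{$\Diamond$}}
\newcommand{\tr}[3]{[#1]\,#2\,[#3]}
\newcommand{\tri}[4]{[#1]\,#2\,[#3]{\downarrow}#4}
\newcommand{\pair}[2]{\langle #1;\,#2\rangle}
\newcommand{\run}[6]{\langle #1,#2,#3\rangle\Downarrow^{#4}\langle #5,#6\rangle}
\newcommand{\step}[2]{\xrightarrow{#1}_{#2}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Skip}{\mathsf{skip}}
\newcommand{\Assume}[1]{\mathsf{assume}~#1}
\newcommand{\Tick}[1]{\mathsf{tick}~#1}
\newcommand{\Call}[1]{\mathsf{call}~#1}
\newcommand{\Local}[2]{\mathsf{local}~#1~\mathsf{in}~#2}
\newcommand{\Ite}[3]{\mathsf{if}~#1~\mathsf{then}~#2~\mathsf{else}~#3}
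\newcommand{\body}{\mathrm{body}}
\newcommand{\Div}{\mathbin{\mathrm{div}}}
\newcommand{\col}[1]{\mathsf{#1}}
\newcommand{\Node}{\mathrm{Node}}
\newcommand{\Child}{\mathrm{Child}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}

\begin{document}

\title{Finite, Quantifier-free Proofs for Under-approximating Worst-case Resource Usage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Finite, Quantifier-free Proofs for Worst-case Resource Usage}
\institute{}
\maketitle

\begin{abstract}
Jin and Wang gave sound and complete logics for lower bounds on worst-case resource usage.
Their completeness theorems use infinite derivations and semantic assertions, assume finite support, and cover neither recursion nor forward high-water marks.
This paper removes these restrictions.
We give a finitary calculus for forward and backward bounds on net cost and high-water marks of recursive integer programs.
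From each program one can compute a single derivation, with linearly many rule applications, from which every valid triple follows in one more step.
Its assertions are quantifier-free, and its side conditions are provable in Peano arithmetic.
For quantifier-free specifications, the last step makes one oracle query, with prefix $\forall^*\exists\exists$.
This is optimal: no effective calculus is sound and complete with only $\forall^*\exists$ queries, however many it makes.
We also show that division by variables cannot be dropped from our assertions, and that the original rules are complete without finite support.
\end{abstract}

\section{Introduction}

An upper bound on the resource usage of a program is known to be tight only when some execution is shown to attain it.
Testing finds expensive executions for particular inputs.
A statement about all input sizes needs a proof, and one would like to know that every true statement of this kind has a proof that can be written down.

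Jin and Wang~\cite{JW} adapted incorrectness logic~\cite{OH20} to this problem.
Their assertions are resource functions $\mathit{State}\to\Z\cup\{\pm\infty\}$.
They define a forward logic (QFUA) and a backward logic (QBUA) for net cost, and a backward logic (\QBUAd) for high-water marks.
Their main theorems say that the three logics are sound, and complete for finitely supported assertions, over a language without procedures.

One obstacle to using these theorems is that the derivations are infinite.
The loop rule fixes a number of iterations, and the different numbers are collected by a disjunction rule with infinitely many premises.
Intermediate assertions are arbitrary functions.
Their checker, in contrast, accepts finitely many syntactic annotations, and the completeness theorems do not say whether these suffice.
The completeness results for related under-approximate logics likewise use infinite disjunctions or semantic predicates~\cite{dVK11,OH20,ABGL,LN25}.

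A second obstacle concerns high-water marks.
Jin and Wang consider a forward variant, find that it rejects intuitively true statements, and leave it undeveloped.
Their backward variant speaks only of terminating executions, so it gives no bound for a server loop.

In this paper, we prove a completeness theorem for finite derivations with quantifier-free intermediate assertions.
Some oracle for arithmetic is unavoidable, as in Cook's theorem~\cite{Cook78}, and we determine its minimal quantifier prefix.
We make the following contributions.
\begin{itemize}
\item We show that the three logics of~\cite{JW} are complete for all assertions, without the program-equivalence rule that the original proof adds (Theorem~\ref{thm:support}).
\item We give a finitary calculus for forward and backward triples, with or without high-water marks, over mutually recursive procedures.
It is sound and complete, with quantifier-free intermediate assertions and a single oracle query (Theorems~\ref{thm:sound} and~\ref{thm:main}).
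It also certifies high-water marks of non-terminating programs (Corollary~\ref{cor:prefix}).
\item We prove matching lower bounds.
Validity is $\Pi^0_2$-complete, and the two existential variables in the query cannot be reduced to one in any effective calculus (Theorem~\ref{thm:oracle}).
Our calculus becomes incomplete if its assertions may divide only by constants (Theorem~\ref{thm:division}).
\end{itemize}
These results concern the existence of proofs and do not give a method for finding convenient ones.
Like the metatheory of~\cite{JW}, they treat integer variables and not arrays.
Our proofs are not mechanized.

\section{Overview}

We recall the logics of Jin and Wang (\S\ref{sec:jw}) and the classical results on relative completeness (\S\ref{sec:cook}), and then describe our construction (\S\ref{sec:idea}).

\subsection{Prior Work: Quantitative Under-approximate Logic}\label{sec:jw}

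Programs carry a resource counter, which the command $\Tick{g}$ decreases by $g$.
A QBUA triple $\tr{P}{C}{Q}$ says that from each state $\sigma$, with any resource $p\le P(\sigma)$, some run ends in a state $\tau$ with resource at most $Q(\tau)$.
A \QBUAd{} triple also requires the counter to be non-positive at some point of that run.
A QFUA triple says that each state $\tau$, with any resource $q\ge Q(\tau)$, is reached from some $\sigma$ with resource at least $P(\sigma)$.

Loops are handled in~\cite{JW} by the rules below, shown in their backward form.
Here $k$ is a natural number and $I$ is any set.
\begin{mathpar}
\inferrule{\tr{P_n}{C}{P_{n+1}}\text{ for all }n<k}{\tr{P_0}{C^*}{P_k}}
\and
\inferrule{\tr{P_i}{C}{Q_i}\text{ for all }i\in I}{\tr{\sup_i P_i}{C}{\sup_i Q_i}}
\end{mathpar}
Infinite sets $I$ are essential.
A finite derivation has a largest $k$, and all its rules remain sound if loops are limited to that many iterations.
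Hence no finite derivation shows that $\mathsf{while}~x>0~\mathsf{do}~(\Tick{1};\,x\coloneqq x-1)$ costs $x$ for all $x\ge0$.

\subsection{Prior Work: Relative Completeness}\label{sec:cook}

Cook~\cite{Cook78} showed that Hoare logic is complete given an oracle for assertions, provided that the assertion language can express loop invariants.
Harel~\cite{Harel79} proved the analogue over arithmetic for dynamic logic, which includes Boolean backward triples and extends to recursion.
In these proofs the intermediate assertions are first-order definitions of reachability.
They contain quantifiers and in general define undecidable sets.
For partial correctness this is unavoidable: Apt, Bergstra, and Meertens~\cite{ABM79} showed that decidable assertions are not enough unless the state is given an auxiliary coordinate.

\subsection{This Work: One Derivation for All Runs}\label{sec:idea}

An under-approximate triple is witnessed by finite runs, one for each initial or final configuration.
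A single run is easy to verify, using assertions that describe one state each.
Taking the disjunction over runs already gives Theorem~\ref{thm:support}.

To obtain a finite proof, we carry out all these verifications at once.
We write the derivation tree of a run as a table with one row per node, and encode the table in two logical variables $a,b$.
With G\"odel's $\beta$-function, each entry is a term built from $a$, $b$, and the row number.
The assertion ``the state is the one recorded in row $t$'' is then quantifier-free.
The children of a node occupy consecutive rows, so the rows below a loop form a subvariant.
Children come after their parent, so the row number also gives a rank for recursion.
By the Matiyasevich--Robinson--Davis--Putnam (MRDP) theorem, the hypothesis that the table is correct can be made quantifier-free as well.
The variables $a,b$ are eliminated once, at the root of the proof.

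For high-water marks, we attach a \emph{level} $L$ to each triple and require the counter to fall to $L$ or below.
Levels may depend on logical variables, so one derivation can serve runs whose lowest points lie in different subcommands.
In the forward direction we allow the run to end with \emph{at most} the stated resource.
This is equivalent to QFUA when $L=\infty$, and it removes the defect observed in~\cite{JW} when $L=0$.

\section{Technical Details}

We define the language and the triples in \S\ref{sec:lang}, and revisit the original rules in \S\ref{sec:support}.
The finitary calculus is in \S\ref{sec:calculus}, non-terminating programs are treated in \S\ref{sec:prefix}, and the lower bounds are in \S\ref{sec:optimal}.

\subsection{Syntax and Semantics}\label{sec:lang}

\emph{Terms} are built from integer numerals and variables using $+$, $-$, $\times$, $\Div$, and $\mathrm{mod}$.
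We set $u\Div v=\lfloor u/v\rfloor$ for $v\ne0$, $u\Div0=0$, and $u\bmod v=u-v\cdot(u\Div v)$.
\emph{Formulas} are Boolean combinations of equations and inequalities between terms, so they are quantifier-free unless we say otherwise.
Commands are those of~\cite{JW} together with procedure calls:
\[
C::=\Skip\mid x\coloneqq g\mid\Assume{B}\mid\Tick{g}\mid C;C\mid C+C\mid C^*\mid\Local{x}{C}\mid\Call{f}.
\]
Conditionals and while loops are encoded with $\mathsf{assume}$ as usual.
A \emph{program} consists of a main command and finitely many parameterless procedures $f$ with bodies $\body(f)$, which may call each other.
We write $\bar x$ for the list of all variables that occur in the program, bound or free.

A state maps program variables to integers, and a \emph{configuration} $(\sigma,p)$ is a state together with a resource $p\in\Z$.
The judgment $\run{C}{\sigma}{p}{l}{\tau}{q}$ describes a run from $(\sigma,p)$ to $(\tau,q)$ whose lowest resource value is $l$.
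It is defined inductively.
\begin{itemize}
\item The commands $\Skip$, $x\coloneqq g$, and $\Assume{B}$ act on states as usual and have $l=q=p$.
The command $\Tick{g}$ has $\tau=\sigma$, $q=p-g(\sigma)$, and $l=\min(p,q)$.
\item A run of $C_1;C_2$ concatenates two runs and takes the smaller $l$.
A run of $C^*$ concatenates $k\ge0$ runs of $C$, with lowest value $\min(p,l_0,\dots,l_{k-1})$.
\item The runs of $C_1+C_2$ are those of $C_1$ and of $C_2$.
The runs of $\Call{f}$ are those of $\body(f)$.
\item If $\run{C}{\sigma}{p}{l}{\tau}{q}$, then for each $v\in\Z$ the command $\Local{x}{C}$ has a run from $(\sigma[x\mapsto v],p)$ to $(\tau[x\mapsto v],q)$ with lowest value $l$.
\end{itemize}
The \emph{cost} of a run is $p-q$, and its \emph{high-water mark} is $p-l$.
By induction, $l\le p$, variables outside $\bar x$ never change, and adding the same integer to $p$, $l$, and $q$ gives another run.
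We call the last property \emph{translation}.

For $L\in\Z\cup\{\infty\}$, write $(\sigma,p)\step{C}{L}(\tau,q)$ if $\run{C}{\sigma}{p}{l}{\tau}{q'}$ for some $q'\le q$ and $l\le L$.
A resource function $P:\mathit{State}\to\Z\cup\{\pm\infty\}$ determines two sets of configurations:
\[
\sem{P}_\Bw=\{(\sigma,p):p\le P(\sigma)\},\qquad
\sem{P}_\Fw=\{(\sigma,p):p\ge P(\sigma)\}.
\]

\begin{definition}\label{def:valid}
The two kinds of triple at level $L$ have the following meaning.
\begin{itemize}
\item $\vDash_\Bw\tri{P}{C}{Q}{L}$ if for each $\gamma\in\sem{P}_\Bw$ there is $\gamma'\in\sem{Q}_\Bw$ with $\gamma\step{C}{L}\gamma'$.
\item $\vDash_\Fw\tri{P}{C}{Q}{L}$ if for each $\gamma'\in\sem{Q}_\Fw$ there is $\gamma\in\sem{P}_\Fw$ with $\gamma\step{C}{L}\gamma'$.
\end{itemize}
\end{definition}

Backward triples at levels $\infty$ and $0$ are exactly the QBUA and \QBUAd{} triples.
By translation, forward triples at level $\infty$ are exactly the QFUA triples.

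Forward triples at level $0$ supply the missing variant.
They say that each $\tau$ with $Q(\tau)$ finite is reached from some $\sigma$ by a run with cost at least $P(\sigma)-Q(\tau)$ and high-water mark at least $P(\sigma)$.
For example, $\vDash_\Fw\tri{10}{\Tick{10};\Tick{(-5)}}{5}{0}$ holds.
This is the statement that the tentative forward definition in~\cite{JW} rejects.

\subsection{Completeness without Finite Support}\label{sec:support}

We recall the rules of~\cite{JW} in Appendix~\ref{app:support}.
We read the quantified variable in their assignment rule as ranging over values, as their soundness proof does.
We also use the standard convention that $\Local{x}{C}$ does not modify $x$ (see, e.g.,~\cite{LN25}).

\begin{theorem}[Completeness of the original rules]\label{thm:support}
Let $C$ contain no calls, and let $P,Q$ be arbitrary resource functions.
Every valid QFUA, QBUA, or \QBUAd{} triple $\tr{P}{C}{Q}$ is derivable by the corresponding rules of~\cite{JW}, without substitution or a rule for program equivalence.
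\end{theorem}
\begin{proof}
We derive one triple for each run and take their disjunction.
See Appendix~\ref{app:support}.\qed
\end{proof}

\subsection{A Finitary Calculus}\label{sec:calculus}

We add integer-valued \emph{logical variables}, which do not occur in programs, and write $\eta$ for a valuation of them.
A term or formula is \emph{rigid} if it contains no program variables.
A level is now a rigid term or $\infty$.

Assertions inside a derivation are \emph{pairs} $A=\pair{S}{e}$ of a formula and a term, following the factored form used by the checker of~\cite{JW}.
Under a valuation, $\sem{A}_\Bw$ consists of the $(\sigma,p)$ with $\sigma\vDash S$ and $p\le e(\sigma)$.
The set $\sem{A}_\Fw$ is defined with $p\ge e(\sigma)$ instead.
Definition~\ref{def:valid} thus applies to pairs.
We write $A\wedge\psi$ for $\pair{S\wedge\psi}{e}$.
For $A'=\pair{S'}{e'}$, inclusion of these sets is expressed by
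\[
A\sqsubseteq_\Bw A'\ \equiv\ S\to(S'\wedge e\le e'),\qquad
A\sqsubseteq_\Fw A'\ \equiv\ S\to(S'\wedge e'\le e).
\]

A judgment has the form $\Gamma;\Phi\vdash_d T$.
Here $d\in\{\Fw,\Bw\}$ is the direction, $T$ is a triple of pairs, and $\Phi$ is a rigid formula.
The set $\Gamma$ contains finitely many \emph{specifications} $\forall\bar\imath.\,\Psi\Rightarrow T'$, where $\Psi$ is rigid and $T'$ is a triple about a call.
A specification holds at $\eta$ if $T'$ is valid for all values of $\bar\imath$ that satisfy $\Psi$.
The judgment is \emph{valid} if $T$ is valid in direction $d$ at every $\eta$ at which $\Gamma$ and $\Phi$ hold.
A side condition $\Phi\vDash\psi$ means that the universal closure of $\Phi\to\psi$ is true in $\Z$.

\begin{figure}[t!]
\begin{mathpar}\footnotesize
\inferrule[(Skip)]{\Phi\vDash S\to e\le L}{\tri{A}{\Skip}{A}{L}}
\and
\inferrule[(Assume)]{\Phi\vDash S\to(B\wedge e\le L)}{\tri{A}{\Assume{B}}{A}{L}}
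\and
\inferrule[(Tick)]{\Phi\vDash S\to(e\le L\vee e-g\le L)}{\tri{A}{\Tick{g}}{\pair{S}{e-g}}{L}}
\and
\inferrule[(Assign)]{\Phi\vDash S\to e\le L}{\tri{A\wedge x=u}{x\coloneqq g}{A[u/x]\wedge x=g[u/x]}{L}}
\and
\inferrule[(Seq)]{\tri{A}{C_1}{A_1}{L_1}\\\tri{A_1}{C_2}{A'}{L_2}\\\Phi\vDash L_1\le L\vee L_2\le L}{\tri{A}{C_1;C_2}{A'}{L}}
\and
\inferrule[(Choice)]{\Phi\wedge\varphi\vdash\tri{A}{C_1}{A'}{L}\\\Phi\wedge\neg\varphi\vdash\tri{A}{C_2}{A'}{L}}{\tri{A}{C_1+C_2}{A'}{L}}
\and
\inferrule[(Loop)]{\Phi\wedge0\le n<k\vdash\tri{A(n)}{C}{A(n+1)}{L_1(n)}\\\\
\Phi\vDash0\le k\wedge\big((0\le m<k\wedge L_1(m)\le L)\vee(S(0)\to e(0)\le L)\big)}{\tri{A(0)}{C^*}{A(k)}{L}}
\and
\inferrule[(Local)]{\tri{A\wedge x=v}{C}{A'\wedge x=v'}{L}\\x\text{ not in }A,A'}{\tri{A\wedge x=u}{\Local{x}{C}}{A'\wedge x=u}{L}}
\and
\inferrule[(Call)]{(\forall\bar\imath.\,\Psi\Rightarrow T)\in\Gamma\\\Phi\vDash\Psi[\bar t/\bar\imath]}{T[\bar t/\bar\imath]}
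\and
\inferrule[(Absurd)]{\Phi\vDash\mathsf{false}}{T}
\and
\inferrule[(Rec)]{\Gamma^z;\Phi\wedge\Psi_s\wedge z=\rho_s\vdash\tri{A_s}{\body(f_s)}{A'_s}{L_s}\text{ for each }s\\\Gamma;\Phi\vdash T}{\emptyset;\Phi\vdash T}
\and
\inferrule[(B:Cons)]{\vdash_\Bw\tri{A_1}{C}{A_1'}{L_1}\\\Phi\vDash(A\sqsubseteq_\Bw A_1)\wedge(A_1'\sqsubseteq_\Bw A')\wedge L_1\le L}{\vdash_\Bw\tri{A}{C}{A'}{L}}
\and
\inferrule[(F:Cons)]{\vdash_\Fw\tri{A_1}{C}{A_1'}{L_1}\\\Phi\vDash(A_1\sqsubseteq_\Fw A)\wedge(A'\sqsubseteq_\Fw A_1')\wedge L_1\le L}{\vdash_\Fw\tri{A}{C}{A'}{L}}
\end{mathpar}
\caption{Proof Rules for Pairs. Throughout, $A=\pair{S}{e}$, and $u,v,v',k,m,\bar t,\varphi$ are rigid. Unchanged parts of $\Gamma;\Phi\vdash_d$ are omitted.}
\label{fig:rules}
\end{figure}

Figure~\ref{fig:rules} gives the rules.
Only the consequence rules depend on the direction.
In \textsc{(Loop)}, the count $k$ is a term, and the logical variable $n$ is not free in $\Gamma,\Phi,k,m,L$.
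The level is reached either in iteration $m$ or on entry.

In \textsc{(Rec)}, the set $\Gamma$ consists of specifications $\forall\bar\imath.\,\Psi_s\Rightarrow\tri{A_s}{\Call{f_s}}{A'_s}{L_s}$, each with a rigid \emph{rank} term $\rho_s$.
The variables $\bar\imath$ are not free in $\Phi$, and $z$ is fresh.
The set $\Gamma^z$ is obtained by replacing each $\Psi_s$ with $\Psi_s\wedge0\le\rho_s<z$.

A derivation ends with a rule that eliminates the logical variables and concludes a triple about arbitrary resource functions $P,Q$, at a level $L\in\Z\cup\{\infty\}$:
\begin{mathpar}
\inferrule[(Root)]{\emptyset;\Phi\vdash_d\tri{A}{C}{A'}{L_1}\\(\mathrm U)\\(\mathrm E)}{\vdash_d\tri{P}{C}{Q}{L}}
\end{mathpar}
The rule takes a predicate $\Theta(\eta,\sigma)$ that does not depend on $\sigma(\bar x)$.
For $d=\Bw$, and with $\gamma=(\sigma,p)$, its two conditions are
\begin{align}
&\forall\eta,\gamma.\ \ \Phi\wedge\Theta\to\big(L_1\le L\wedge(\gamma\in\sem{A'}_d\to\gamma\in\sem{Q}_d)\big),\tag{U}\\
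&\forall\gamma.\ \exists\eta.\ \ \gamma\in\sem{P}_d\to\big(\Phi\wedge\Theta\wedge\gamma\in\sem{A}_d\big).\tag{E}
\end{align}
For $d=\Fw$, exchange $(A,P)$ with $(A',Q)$ in both conditions.
This rule combines constancy (for $\Theta$), disjunction (over $\eta$), and consequence.

\begin{theorem}[Soundness]\label{thm:sound}
If $\vdash_d\tri{P}{C}{Q}{L}$ is derivable, then $\vDash_d\tri{P}{C}{Q}{L}$ holds.
\end{theorem}
\begin{proof}
Each rule preserves validity. See Appendix~\ref{app:sound}.\qed
\end{proof}

We interpret integer arithmetic in Peano arithmetic ($\PA$) in the usual way.

\begin{theorem}[Completeness]\label{thm:main}
From a program with main command $C$, one can compute a derivation $\Delta$ in the rules of Fig.~\ref{fig:rules} with the following properties.
\begin{enumerate}
\item $\Delta$ is a derivation for both directions.
Its number of rule applications is linear in the size of the program, and its conclusion has two free logical variables.
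All its assertions are quantifier-free, and all its side conditions are universal sentences provable in $\PA$.
\item For every $d\in\{\Fw,\Bw\}$, every $L\in\Z\cup\{\infty\}$, and all resource functions $P,Q$, we have $\vDash_d\tri{P}{C}{Q}{L}$ if and only if this triple follows from $\Delta$ by one application of \textsc{(Root)}.
\item If $\sem{P}_d$ and $\sem{Q}_d$ are first-order definable, that application uses only first-order conditions.
If $P$ and $Q$ are pairs without logical variables, then $\Theta$ is quantifier-free, $(\mathrm U)$ is universal and provable in $\PA$, and $(\mathrm E)$ has the form $\forall\bar y\,\exists a\,\exists b.\,\psi$ with $\psi$ quantifier-free.
\end{enumerate}
\end{theorem}
\begin{proof}
We encode runs as tables and verify a generic table by induction on commands.
See Appendix~\ref{app:main}.\qed
\end{proof}

In particular, the calculus is complete relative to arithmetic in Cook's sense.
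For the canonical $\Theta$ of the proof, condition (E) is equivalent to the validity of the triple.
It therefore contains all the undecidability of the problem.

\subsection{High-water Marks of Non-terminating Programs}\label{sec:prefix}

The high-water mark of a possibly divergent program should take every finite initial segment of an execution into account.
These segments are the runs of a command $\widehat C$ that behaves like $C$ but may stop between atomic commands.
For atomic $C$, let $\widehat C=\Skip+C$.
For the other commands, let
\begin{align*}
\widehat{C_1;C_2}&=\widehat{C_1}+(C_1;\widehat{C_2}), &
\widehat{C_1+C_2}&=\widehat{C_1}+\widehat{C_2}, &
\widehat{C^*}&=C^*;\widehat C,\\
\widehat{\Local{x}{C}}&=\Local{x}{\widehat C}, &
\widehat{\Call{f}}&=\Skip+\Call{\hat f},
\end{align*}
where $\hat f$ is a new procedure with body $\widehat{\body(f)}$.
Define $\mathrm{hwm}_C(\sigma)\in\N\cup\{\infty\}$ as the supremum of the costs of the runs of $\widehat C$ from $\sigma$.

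\begin{corollary}\label{cor:prefix}
We have $P(\sigma)\le\mathrm{hwm}_C(\sigma)$ for all $\sigma$ if and only if $\vdash_\Bw\tri{P}{\widehat C}{0}{\infty}$ has a finite derivation.
\end{corollary}
\begin{proof}
The triple says that for each integer $p\le P(\sigma)$, some run of $\widehat C$ from $\sigma$ costs at least $p$.
Costs are integers, so this is the stated inequality.
Apply Theorems~\ref{thm:sound} and~\ref{thm:main}.\qed
\end{proof}

\subsection{Optimality}\label{sec:optimal}

One might hope for a complete calculus with universal side conditions only, or at least for a simpler query than (E).
Call a calculus \emph{effective} if its derivations are finite, their well-formedness is decidable, and their conclusions and finitely many side conditions are computable.
A triple is derivable if it has a well-formed derivation whose side conditions are true.

\begin{theorem}[Optimality of the oracle]\label{thm:oracle}
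Fix $d\in\{\Fw,\Bw\}$ and $L\in\{0,\infty\}$, and consider triples whose pre- and post-conditions are pairs without logical variables.
\begin{enumerate}
\item Validity is $\Pi^0_2$-complete.
\item No effective calculus is sound and complete for these triples if each of its side conditions is a $\Sigma^0_2$ sentence or has the form $\forall\bar y\,\exists a.\,\psi$ with $\psi$ quantifier-free.
\end{enumerate}
\end{theorem}
\begin{proof}
We reduce from totality, and show that a single existential quantifier is decidable.
See Appendix~\ref{app:oracle}.\qed
\end{proof}

One might also hope for polynomial assertions, without division.
Consider the following program and specification, which contain no division:
\begin{gather*}
W=\big(\Tick{1};\ y\coloneqq y+1;\ \Ite{x+1=s}{x\coloneqq0}{x\coloneqq x+1}\big)^*,\\
P_W=\pair{s\ge1\wedge x=0\wedge y=0}{s^2},\qquad
Q_W=\pair{s\ge1\wedge x=0\wedge y=s^2}{0}.
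\end{gather*}

\begin{theorem}[Necessity of division]\label{thm:division}
For $d\in\{\Fw,\Bw\}$ and $L\in\{0,\infty\}$, the triple $\tri{P_W}{W}{Q_W}{L}$ is valid.
It has no derivation in our calculus whose assertions use $\Div$ and $\mathrm{mod}$ only with positive numerals as divisors.
\end{theorem}
\begin{proof}
Any subvariant must distinguish the multiples of $s$ along a line.
See Appendix~\ref{app:division}.\qed
\end{proof}

\section{Case Studies}

The derivation of Theorem~\ref{thm:main} is generic, and particular programs often have much simpler proofs.
We give three, omitting routine uses of consequence and \textsc{(Absurd)}.

\subsection{Forward High-water Mark: Recursion Depth}

Let a tick stand for a stack frame, and let $\body(f)$ be
\[
\Ite{x>0}{\big(\Tick{1};\,x\coloneqq x-1;\,\Call{f};\,x\coloneqq x+1;\,\Tick{(-1)}\big)}{\Skip}.
\]
Every run has net cost zero.
We use the specification
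\[
\forall i.\ 0\le i\Rightarrow\tri{\pair{x=i}{i}}{\Call{f}}{\pair{x=i}{i}}{0}
\]
with rank $i$, and split on $i>0$.
If $i=0$, the level is reached on entry.
If $i>0$, the recursive call starts from $\pair{x=i-1}{i-1}$.
The specification applies at rank $i-1$ and reaches the level, and the last two commands restore $\pair{x=i}{i}$.

Let $y$ be a variable outside the program, and let $P=\pair{x=y\wedge y\ge0}{y}$.
Instantiate the specification at $j$ under $\Phi\equiv j\ge0$.
Then \textsc{(Root)} with $\Theta\equiv y=j$ gives $\tri{P}{\Call{f}}{P}{0}$ in both directions.
Read forward, every final state with $x=y\ge0$ arises from a run that uses at least $y$ frames.

\subsection{Non-termination: A Server with Growing Requests}

Let $D=\Tick{x};\,\Tick{(-x)};\,x\coloneqq x+1$ and $C=D^*;\Assume{\mathsf{false}}$.
This program has no terminating run, so \QBUAd{} gives no bound for it.
In $\widehat C$ we choose the branch that runs $D^*$ and stops after the next $\Tick{x}$.
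Under $\Phi\equiv k\ge0$, the subvariant $\pair{x=j+n}{j+k}$ gives
\[
\tri{\pair{x=j}{j+k}}{\widehat C}{\pair{x=j+k}{0}}{\infty}.
\]
For $P=+\infty$ and $\Theta\equiv\mathsf{true}$, condition (E) reads $\forall x,p\ \exists j,k.\ k\ge0\wedge x=j\wedge p\le j+k$.
This is true, so $\mathrm{hwm}_C(\sigma)=\infty$ for every $\sigma$.

\subsection{Division: A Circular Buffer}

For the program $W$ of \S\ref{sec:optimal}, take $\Phi\equiv j\ge1$, $k=j^2$, and $m=k-1$.
Use the subvariant and level
\[
A(n)=\pair{s=j\wedge y=n\wedge x=n\bmod j}{j^2-n},\qquad L_1(n)=j^2-n-1.
\]
The conditional is resolved by the rigid formula $(n\bmod j)+1=j$.
Choosing $j=s$ in (E) gives $\tri{P_W}{W}{Q_W}{0}$ in both directions.
Theorem~\ref{thm:division} shows that the variable modulus cannot be avoided.

\section{Related Work}

\paragraph*{Resource-aware Program Logic}
The closest work is that of Jin and Wang~\cite{JW}, which builds on quantitative Hoare logic~\cite{CHS15} and incorrectness logic.
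The language without calls, three of the four kinds of triple, and the factored assertions come from their paper.
Our loop rule internalizes the symbolic count $k$ and exhaustion index $m$ that their checker uses.
Chen and Wang~\cite{CW26} give a sound type system for resource lower bounds of functional programs.
Their lower bounds constrain all evaluations that produce a result, whereas ours assert that an expensive run exists.

\paragraph*{Incorrectness Logic}
The completeness theorems of de Vries and Koutavas~\cite{dVK11} and of Lee and Nakazawa~\cite{LN25} use infinite disjunctions.
Those of O'Hearn~\cite{OH20} and of Ascari et al.~\cite{ABGL} for regular commands use semantic predicates.
Mizzle~\cite{MWT26} is a complete, mechanized incorrectness logic for a much richer, concurrent language.
Its completeness theorem gives a derivation for each incorrect execution, and our proof of Theorem~\ref{thm:support} uses the same principle of replaying a run.
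Theorem~\ref{thm:main} covers all runs with one quantifier-free derivation.
We know of no earlier completeness theorem with quantifier-free assertions for under-approximate triples, even without resources.

\paragraph*{Relative Completeness}
For Boolean backward triples with unrestricted first-order assertions, finitary completeness is already contained in Harel's work~\cite{Harel79}.
Our recursion rule follows the rank-based rules for total correctness~\cite{Sok77,Nip02}.
Deriving all triples from one follows Gorelick's most general formulas~\cite{Gor75}, and \textsc{(Root)} is a relative of Kleymann's consequence rule~\cite{Kle99}.
Apt and de Boer~\cite{AdB19} obtain proofs of linear length for partial correctness.
Xu, Zhang, and Sui~\cite{XZS17} reduce the arithmetical complexity of the oracle for Hoare logic.
G\"odel's $\beta$-function is the standard tool for expressiveness, also for quantitative assertions~\cite{BKKM21}.
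We use it with free variables that predict the run, in the manner of prophecy variables~\cite{AL91}.

\appendix

\section{Proofs}

\subsection{Completeness of the Original Rules}\label{app:support}

Write $P\preceq Q$ for the pointwise order.
Let $P|_B$ agree with $P$ where $B$ holds and equal $-\infty$ elsewhere.
Besides the two rules in \S\ref{sec:jw}, we use the following QBUA rules of~\cite{JW}.
\begin{itemize}
\item The axioms are $\tr{P}{\Skip}{P}$, $\tr{P|_B}{\Assume{B}}{P|_B}$, $\tr{P}{\Tick{g}}{P-g}$, and $\tr{P}{x\coloneqq g}{P'}$, where $P'(\tau)=\sup\{P(\sigma):\tau=\sigma[x\mapsto g(\sigma)]\}$.
\item Sequencing has its usual rule, and a triple for either branch gives the same triple for a choice.
\item From $\tr{P}{C}{Q}$ infer $\tr{\sup_xP}{\Local{x}{C}}{\sup_xQ}$.
\item (Constancy) From $\tr{P}{C}{Q}$ infer $\tr{P|_B}{C}{Q|_B}$, if $C$ modifies no variable of $B$.
\item (Consequence) From $\tr{P'}{C}{Q'}$ infer $\tr{P}{C}{Q}$, if $P\preceq P'$ and $Q'\preceq Q$.
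\end{itemize}
The QFUA rules replace $\sup$ with $\inf$ and $-\infty$ with $+\infty$.
The \QBUAd{} axioms require $P\preceq0$, or $\min(P,P-g)\preceq0$ for a tick.
Sequencing and loops require one of their premises to be a \QBUAd{} triple, and a loop with $k=0$ requires $P_0\preceq0$.
The remaining rules take \QBUAd{} premises.

Let $\delta_{\sigma,p}$ take the value $p$ at $\sigma$.
At all other states it is $-\infty$ for the backward logics and $+\infty$ for the forward logic.

\begin{lemma}\label{lem:point}
If $C$ has no calls and $\run{C}{\sigma}{p}{l}{\tau}{q}$, then $\tr{\delta_{\sigma,p}}{C}{\delta_{\tau,q}}$ is derivable in QFUA and QBUA.
If $l\le0$, it is also derivable in \QBUAd.
\end{lemma}
\begin{proof}
By induction on $C$.
\begin{itemize}
\item \textbf{Case} atomic commands.
The triple is the axiom with $P=\delta_{\sigma,p}$.
The additional \QBUAd{} condition is exactly $l\le0$.
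\item \textbf{Case} sequencing, choice, and loops.
Apply the corresponding rule, using the $\delta$'s of the intermediate configurations.
If $l\le0$, then one of the component runs has lowest value $l$, unless the run is a loop with no iterations, in which case $p=l$.
\item \textbf{Case} $\Local{x}{C}$.
The run goes from $(\sigma[x\mapsto v],p)$ to $(\tau[x\mapsto v],q)$ and comes from a run of $C$ from $(\sigma,p)$ to $(\tau,q)$.
Apply the local rule to the induction hypothesis, and then constancy with $B\equiv x=v$.
This gives the claim, since $(\sup_x\delta_{\sigma,p})|_{x=v}=\delta_{\sigma[x\mapsto v],p}$, and likewise for $\tau$.
The forward case uses $\inf_x$.\qed
\end{itemize}
\end{proof}

\begin{proof}[of Theorem~\ref{thm:support}]
Let $\tr{P}{C}{Q}$ be a valid QBUA or \QBUAd{} triple.
For each $(\sigma,p)\in\sem{P}_\Bw$, choose a witnessing run and apply Lemma~\ref{lem:point}.
Take the disjunction of these triples.
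Its precondition is $\sup\{\delta_{\sigma,p}:p\le P(\sigma)\}=P$, and its postcondition is $\preceq Q$.
Consequence finishes the derivation.
For QFUA, index the disjunction by $\sem{Q}_\Fw$.
The resulting postcondition is $Q$, and the precondition is $\succeq P$.\qed
\end{proof}

\subsection{Soundness}\label{app:sound}

\begin{lemma}\label{lem:step}
\begin{enumerate}
\item The relation $(\sigma,p)\step{C}{L}(\tau,q)$ is preserved when $p$ decreases or when $q$ or $L$ increases.
\item If $\gamma\step{C_1}{L_1}\gamma_1\step{C_2}{L_2}\gamma'$, then $\gamma\step{C_1;C_2}{L}\gamma'$ for $L=\min(L_1,L_2)$.
\item If $\gamma_n\step{C}{L_n}\gamma_{n+1}$ for all $n<k$, and $\gamma_0$ has resource $p$, then $\gamma_0\step{C^*}{L}\gamma_k$ for $L=\min(p,L_0,\dots,L_{k-1})$.
\item The triple $\tri{\pair{S}{e}}{C}{\pair{S'}{e'}}{L}$ is backward valid if and only if each $\sigma\vDash S$ has some $\tau\vDash S'$ with $(\sigma,e(\sigma))\step{C}{L}(\tau,e'(\tau))$.
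It is forward valid if and only if each $\tau\vDash S'$ has some $\sigma\vDash S$ with this property.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 follows by translation.
For items 2 and 3, translate each run downward so that it starts with the resource left by its predecessor, and concatenate.
Item 4 follows from item 1.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:sound}]
We show that each rule of Fig.~\ref{fig:rules} preserves validity of judgments, and then treat \textsc{(Root)}.
Fix a valuation $\eta$ at which the context of the conclusion holds, and use Lemma~\ref{lem:step}(4).
\begin{itemize}
\item \textbf{Case} \textsc{(Skip)}, \textsc{(Assume)}, \textsc{(Tick)}.
For each $\sigma\vDash S$, the command has a run from $(\sigma,e(\sigma))$ that keeps the state and ends with the stated resource.
The side condition bounds its lowest value by $L$.
This proves both directions.

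\item \textbf{Case} \textsc{(Assign)}.
The map $\sigma\mapsto\sigma[x\mapsto g(\sigma)]$ is a bijection from the states of the precondition to those of the postcondition, with inverse $\tau\mapsto\tau[x\mapsto u]$.
For corresponding states, $e(\sigma)=e[u/x](\tau)$, and this value is at most $L$.

\item \textbf{Case} \textsc{(Seq)}.
Apply the premises from left to right if $d=\Bw$, and from right to left if $d=\Fw$.
Conclude by Lemma~\ref{lem:step}(1,2).

\item \textbf{Case} \textsc{(Choice)}.
One of $\varphi$ and $\neg\varphi$ holds at $\eta$, and we use the corresponding premise.

\item \textbf{Case} \textsc{(Loop)}.
Apply the premise for $n=0,\dots,k-1$, in increasing order if $d=\Bw$ and in decreasing order if $d=\Fw$.
This gives states $\sigma_n\vDash S(n)$ joined by steps at levels $L_1(n)$.
By the side condition, either $0\le m<k$ and $L_1(m)\le L$, or $e(0)(\sigma_0)\le L$.
Conclude by Lemma~\ref{lem:step}(1,3).

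\item \textbf{Case} \textsc{(Local)}.
For $d=\Bw$, let $\sigma$ satisfy the precondition of the conclusion.
Apply the premise to $\sigma[x\mapsto v]$, and reset $x$ to $u$ at both ends of the resulting run.
For $d=\Fw$, do the same starting from $\tau[x\mapsto v']$.
Neither $A$ nor $A'$ is affected, because $x$ does not occur in them.

\item \textbf{Case} \textsc{(Call)}, \textsc{(Absurd)}, and consequence.
These follow from the definitions and Lemma~\ref{lem:step}(1).

\item \textbf{Case} \textsc{(Rec)}.
By the last premise, it suffices to show that $\Gamma$ holds at $\eta$.
Consider a specification $s$ and values of $\bar\imath$ that satisfy $\Psi_s$.
We argue by induction on $\max(\rho_s,0)$, simultaneously for all $s$ and all such values.
Set $z$ to the value of $\rho_s$.
Every instance of $\Gamma^z$ has rank in $[0,z)$, so $\Gamma^z$ holds by the induction hypothesis.
The premise for $s$ gives the triple for $\body(f_s)$, and hence for $\Call{f_s}$.

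\item \textbf{Case} \textsc{(Root)}.
Let $d=\Bw$ and $\gamma\in\sem{P}_\Bw$.
By (E), there is $\eta$ at which $\Phi$ holds, $\Theta$ holds for $\gamma$, and $\gamma\in\sem{A}_\Bw$.
The premise gives $\gamma\step{C}{L_1}\gamma'$ with $\gamma'\in\sem{A'}_\Bw$.
The two states agree outside $\bar x$, so $\Theta$ holds for $\gamma'$.
By (U), $\gamma'\in\sem{Q}_\Bw$ and $L_1\le L$.
For $d=\Fw$, start from $\gamma'\in\sem{Q}_\Fw$ and exchange the two ends of the run.\qed
\end{itemize}
\end{proof}

\subsection{Completeness}\label{app:main}

We use two classical facts.
\begin{description}
\item[G\"odel's lemma.]
Let $\beta(a,b,j)=a\bmod(1+(j+1)b)$.
For all $c_0,\dots,c_r\in\N$, there are $a,b\in\N$ with $\beta(a,b,j)=c_j$ for all $j\le r$.
\item[MRDP in $\PA$~\cite{Mat93,GD82}.]
For each $\Sigma_1$ formula $\phi(\bar w)$, there is an integer polynomial $R$ such that $\PA$ proves $\phi(\bar w)\leftrightarrow\exists\bar y.\,R(\bar w,\bar y)=0$, with all variables ranging over $\N$.
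Such an $R$ can be computed by searching for the proof.
\end{description}

\paragraph{Tables.}
Give each occurrence $D$ of a subcommand, in $C$ or in a procedure body, its own positive number $\#D$.
A table has the following $K$ columns:
\[
\col{lab},\ \col{ch},\ \col{k},\ \col{m},\ \col{p},\ \col{q},\ \col{low},\ \text{ and }\ \col{in}_x,\ \col{out}_x\ \text{ for each }x\text{ in }\bar x.
\]
It is described by four parameters $w_0,w_1,w_2$, and $N=w_3$.
The entry in row $t$ and column number $c\in\{0,\dots,K-1\}$ is the term
\[
\beta(w_0,w_1,Kt+c)-w_2.
\]
We write $\col{lab}(t)$, $\col{ch}(t)$, and so on for these terms, and $\col{in}(t)$, $\col{out}(t)$ for the tuples indexed by $\bar x$.
We also abbreviate
\begin{align*}
\mathrm{src}(t)&=(\col{in}(t),\col{p}(t)), & \Node_D(t)&\equiv0\le t<N\wedge\col{lab}(t)=\#D,\\
\mathrm{tgt}(t)&=(\col{out}(t),\col{q}(t)), & \Child_D(t,t')&\equiv t<t'\wedge\Node_D(t').
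\end{align*}
For a term or formula $g$, let $g_i$ denote $g[\col{in}(i)/\bar x]$.

\begin{table}[t!]
\centering
\caption{Conditions on a Row $i$ with Label $\#D$, where $j=\col{ch}(i)$}
\label{tab:rows}
\small
\begin{tabular}{@{}l@{\quad}p{0.75\textwidth}@{}}
\toprule
$D$ & Condition\\
\midrule
$\Skip$ & $\mathrm{tgt}(i)=\mathrm{src}(i)$ and $\col{low}(i)=\col{p}(i)$.\\[3pt]
$\Assume{B}$ & The condition for $\Skip$, and $B_i$.\\[3pt]
$x\coloneqq g$ & $\col{out}_x(i)=g_i$; $\col{out}_y(i)=\col{in}_y(i)$ for $y\ne x$; $\col{low}(i)=\col{q}(i)=\col{p}(i)$.\\[3pt]
$\Tick{g}$ & $\col{out}(i)=\col{in}(i)$; $\col{q}(i)=\col{p}(i)-g_i$; $\col{low}(i)=\min(\col{p}(i),\col{q}(i))$.\\[3pt]
$D_1;D_2$ & $\Child_{D_1}(i,j)$; $\Child_{D_2}(i,j+1)$; $\mathrm{src}(j)=\mathrm{src}(i)$; $\mathrm{tgt}(j)=\mathrm{src}(j+1)$; $\mathrm{tgt}(j+1)=\mathrm{tgt}(i)$; $\col{low}(i)=\min(\col{low}(j),\col{low}(j+1))$.\\[3pt]
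$D_1+D_2$ & $\Child_{D_1}(i,j)$ or $\Child_{D_2}(i,j)$; rows $i$ and $j$ agree on $\mathrm{src}$, $\mathrm{tgt}$, and $\col{low}$.\\[3pt]
$\Call{f}$ & $\Child_{\body(f)}(i,j)$; rows $i$ and $j$ agree on $\mathrm{src}$, $\mathrm{tgt}$, and $\col{low}$.\\[3pt]
$\Local{x}{D_1}$ & $\Child_{D_1}(i,j)$; $\col{out}_x(i)=\col{in}_x(i)$; rows $i$ and $j$ agree on $\mathrm{src}$, $\mathrm{tgt}$, and $\col{low}$, except possibly in columns $\col{in}_x$ and $\col{out}_x$.\\[3pt]
$D_1^*$ & With $k=\col{k}(i)$ and $m=\col{m}(i)$: $k\ge0$; $\mathrm{src}(j)=\mathrm{src}(i)$; $\mathrm{src}(j+k)=\mathrm{tgt}(i)$; for all $0\le n<k$, both $\Child_{D_1}(i,j+n)$ and $\mathrm{tgt}(j+n)=\mathrm{src}(j+n+1)$; and either $\col{low}(i)=\col{p}(i)$, or $0\le m<k$ and $\col{low}(i)=\col{low}(j+m)$.\\
\bottomrule
\end{tabular}
\end{table}

A table is \emph{correct} if $\Node_C(0)$ holds and every row $i$ with $\Node_D(i)$ satisfies the condition for $D$ in Table~\ref{tab:rows}.
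This property of $w_0,\dots,w_3\in\N$ is expressed using only bounded quantifiers.
By MRDP, it is provably equivalent to $\exists w_4,\dots,w_r.\,R(w_0,\dots,w_r)=0$ for some polynomial $R$.
From now on, $w_c$ abbreviates the term $\beta(a,b,c)$, where $a,b$ are logical variables.
Define the rigid quantifier-free formula
\[
H\ \equiv\ w_0\ge0\wedge\dots\wedge w_r\ge0\wedge R(w_0,\dots,w_r)=0.
\]
Then $\PA$ proves that $H$ implies correctness of the table.

\begin{lemma}\label{lem:table}
If $\run{C}{\sigma}{p}{l}{\tau}{q}$, then some values of $a,b$ satisfy $H$ together with
$\mathrm{src}(0)=(\sigma(\bar x),p)$, $\mathrm{tgt}(0)=(\tau(\bar x),q)$, and $\col{low}(0)=l$.
\end{lemma}
\begin{proof}
View the derivation of the run as a finite ordered tree.
The children of a loop node are its iterations, followed by one extra leaf.
This leaf has label $0$, and its source is the final configuration of the loop.
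Number the $N$ nodes in breadth-first order, starting at $0$.
Siblings then have consecutive numbers, all larger than the number of their parent.

In each row, record the command, the first child, the source, the target, and the lowest resource value.
For a loop, also record the number of iterations and, if that number is positive, an iteration that attains the lowest value.
Set unused entries to $0$.
The conditions of Table~\ref{tab:rows} hold by the definition of the semantics.

Choose $w_2\in\N$ so that adding it makes every entry non-negative.
G\"odel's lemma gives $w_0,w_1$, and MRDP gives $w_4,\dots,w_r$.
A second use of G\"odel's lemma gives $a,b$.\qed
\end{proof}

\paragraph{The derivation.}
For a rigid term $t$, define
\begin{gather*}
\In(t)=\pair{\bar x=\col{in}(t)}{\col{p}(t)},\qquad
\Out(t)=\pair{\bar x=\col{out}(t)}{\col{q}(t)},\\
T(D,t)=\tri{\In(t)}{D}{\Out(t)}{\col{low}(t)}.
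\end{gather*}
For each procedure $f$, let $\Gamma_0$ contain the specification
\[
\forall i.\ \Node_{\body(f)}(i)\Rightarrow T(\Call{f},i),\qquad\text{with rank }N-i.
\]
Write $\Phi\Vdash\psi$ if $\PA$ proves the universal closure of $\Phi\to\psi$.
To \emph{rewrite} means to use consequence to replace pairs and levels by ones that are provably equivalent under $\Phi$.
Such a step is allowed in both directions.

\begin{lemma}\label{lem:generic}
Suppose that $\Phi\Vdash H\wedge\Node_D(t)$.
Suppose also that either $\Gamma=\Gamma_0$, or $\Gamma=\Gamma_0^z$ and $\Phi\Vdash N-t\le z$.
Then $\Gamma;\Phi\vdash_dT(D,t)$ has a derivation, the same for both $d$, with $O(|D|)$ rule applications and with all side conditions provable in $\PA$.
\end{lemma}
\begin{proof}
By induction on $D$.
Under $\Phi$, the condition for $D$ in Table~\ref{tab:rows} is provable for row $t$.
Each side condition below follows from it by substitution of equals and elementary inequalities.
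Put $j=\col{ch}(t)$.
Every child row $t'$ used below satisfies $t<t'<N$, so the hypothesis $N-t\le z$, when present, passes to $t'$.
\begin{itemize}
\item \textbf{Case} $\Skip$, $\Assume{B}$, $\Tick{g}$.
Apply the axiom with $A=\In(t)$ and $L=\col{low}(t)$.
Under $\bar x=\col{in}(t)$, the expressions $B$ and $g$ have the same values as $B_t$ and $g_t$.
So the side condition holds, and the postcondition rewrites to $\Out(t)$.

\item \textbf{Case} $x\coloneqq g$.
Apply \textsc{(Assign)} with $A=\pair{\bigwedge_{y\ne x}y=\col{in}_y(t)}{\col{p}(t)}$, $u=\col{in}_x(t)$, and $L=\col{low}(t)$.
Here $y$ ranges over $\bar x$.
The precondition rewrites to $\In(t)$.
The postcondition fixes $x=g_t$ and keeps the other variables, so it rewrites to $\Out(t)$.

\item \textbf{Case} $D_1;D_2$.
The induction hypothesis gives $T(D_1,j)$ and $T(D_2,j+1)$.
Rewrite $\Out(j)$ to $\In(j+1)$, and apply \textsc{(Seq)} with $L=\col{low}(t)$.
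This level equals one of the two levels in the premises.
Rewrite the outer assertions to $\In(t)$ and $\Out(t)$.

\item \textbf{Case} $D_1+D_2$.
Let $\varphi$ be $\col{lab}(j)=\#D_1$.
Then $\Phi\wedge\varphi\Vdash\Child_{D_1}(t,j)$ and $\Phi\wedge\neg\varphi\Vdash\Child_{D_2}(t,j)$.
The induction hypothesis gives $T(D_1,j)$ and $T(D_2,j)$ in the respective contexts.
Rewrite row $j$ to row $t$ and apply \textsc{(Choice)}.

\item \textbf{Case} $D_1^*$.
Let $n$ be fresh, and put $k=\col{k}(t)$ and $m=\col{m}(t)$.
Take $A(n)=\In(j+n)$ and $L_1(n)=\col{low}(j+n)$.
Under $\Phi\wedge0\le n<k$, the induction hypothesis gives $T(D_1,j+n)$, whose postcondition rewrites to $A(n+1)$.
The side condition of \textsc{(Loop)} for $L=\col{low}(t)$ follows from the row condition, since $\col{p}(j)=\col{p}(t)$.
Finally, rewrite $A(0)$ and $A(k)$ to $\In(t)$ and $\Out(t)$.

\item \textbf{Case} $\Local{x}{D_1}$.
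The induction hypothesis gives $T(D_1,j)$.
Let $A$ and $A'$ be $\In(j)$ and $\Out(j)$ with the conjunct for $x$ removed.
Apply \textsc{(Local)} with $v=\col{in}_x(j)$, $v'=\col{out}_x(j)$, and $u=\col{in}_x(t)$.
Since $u=\col{out}_x(t)$, the result rewrites to $T(D,t)$.

\item \textbf{Case} $\Call{f}$.
Apply \textsc{(Call)}, instantiating $i$ with $j$.
The guard $\Node_{\body(f)}(j)$ is part of the row condition.
If $\Gamma=\Gamma_0^z$, the additional guard holds because $0\le N-j<N-t\le z$.
Rewrite row $j$ to row $t$.
\end{itemize}
Each case adds a bounded number of rule applications and invokes the induction hypothesis once for each immediate subcommand.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
For each procedure $f$, apply Lemma~\ref{lem:generic} with $D=\body(f)$, $t=i$, and the context
\[
\Gamma_0^z;\ H\wedge\Node_{\body(f)}(i)\wedge z=N-i.
\]
Apply it once more with $D=C$, $t=0$, and the context $\Gamma_0;H$.
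These are the premises of \textsc{(Rec)}, which yields a derivation $\Delta$ of
\[
\emptyset;H\vdash_d\tri{\In(0)}{C}{\Out(0)}{\col{low}(0)}.
\]
Its only free logical variables are $a,b$.
This proves item 1.

In item 2, the ``if'' direction is Theorem~\ref{thm:sound}.
For the converse, suppose that $\vDash_d\tri{P}{C}{Q}{L}$.

For $d=\Bw$, take
\[
\Theta(\eta,\sigma)\ \equiv\ \col{low}(0)\le L\ \wedge\ \big(\sigma[\bar x\mapsto\col{out}(0)],\col{q}(0)\big)\in\sem{Q}_\Bw.
\]
This does not depend on $\sigma(\bar x)$.
If $(\sigma,p)\in\sem{\Out(0)}_\Bw$, then $\sigma(\bar x)=\col{out}(0)$ and $p\le\col{q}(0)$, so (U) holds.
For (E), let $(\sigma,p)\in\sem{P}_\Bw$.
Validity gives a run $\run{C}{\sigma}{p}{l}{\tau}{q}$ with $q\le Q(\tau)$ and $l\le L$.
Choose $a,b$ for this run by Lemma~\ref{lem:table}.
Then $H$ holds and $(\sigma,p)\in\sem{\In(0)}_\Bw$.
Moreover $\tau=\sigma[\bar x\mapsto\col{out}(0)]$, so $\Theta(\eta,\sigma)$ holds.

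For $d=\Fw$, take
\[
\Theta(\eta,\tau)\ \equiv\ \col{low}(0)\le L\ \wedge\ \big(\tau[\bar x\mapsto\col{in}(0)],\col{p}(0)\big)\in\sem{P}_\Fw.
\]
If $(\sigma,p)\in\sem{\In(0)}_\Fw$, then $\sigma(\bar x)=\col{in}(0)$ and $p\ge\col{p}(0)$, so (U) holds.
For (E), let $(\tau,q)\in\sem{Q}_\Fw$.
Validity gives a run $\run{C}{\sigma}{p}{l}{\tau}{q'}$ with $p\ge P(\sigma)$, $q'\le q$, and $l\le L$.
Choose $a,b$ for this run by Lemma~\ref{lem:table}.
Then $H$ holds, and $(\tau,q)\in\sem{\Out(0)}_\Fw$ because $q\ge q'=\col{q}(0)$.
Moreover $\sigma=\tau[\bar x\mapsto\col{in}(0)]$, so $\Theta(\eta,\tau)$ holds.

For item 3, note that $\Theta$ is obtained by substituting terms into the definition of $\sem{Q}_\Bw$ or $\sem{P}_\Fw$ and adding one inequality.
It is therefore first-order, or quantifier-free, whenever that definition is.
For pairs, the argument for (U) uses only substitution of equals and transitivity.
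Condition (E) quantifies universally over finitely many program variables and the resource, and existentially over $a,b$.\qed
\end{proof}

\subsection{Optimality of the Oracle}\label{app:oracle}

The next lemma rests on division of quasi-polynomials, as in Chen, Li, and Sam~\cite{CLS12}.
We include the argument because we need it to be effective.

\begin{lemma}\label{lem:onevar}
Given a quantifier-free formula $\psi(a)$ in one variable, it is decidable whether $\psi(a)$ holds for some $a\in\Z$.
\end{lemma}
\begin{proof}
We claim that for each term $t(a)$, one can compute a period and a threshold such that, beyond the threshold, $t$ agrees on each residue class with a computable polynomial in $\mathbb{Q}[a]$.
We argue by induction on $t$.
Sums, differences, and products are immediate, and $\mathrm{mod}$ reduces to $\Div$.

For $t_1\Div t_2$, pass to a common period and fix a class on which $t_1$ and $t_2$ eventually agree with polynomials $g$ and $h$.
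If $h=0$, the quotient is $0$.
Otherwise write $g=\pi h+\varrho$ with $\deg\varrho<\deg h$, and let $\kappa$ be a common denominator of the coefficients of $\pi$.
The fractional part $\theta$ of $\pi(a)$ is a multiple of $1/\kappa$ and depends only on $a\bmod\kappa$.
Beyond a computable threshold, $h(a)\ne0$, and $\varrho(a)/h(a)$ has constant sign and absolute value below $1/\kappa$.
There, $\lfloor g(a)/h(a)\rfloor$ equals $\pi(a)-1$ if $\theta=0$ and the sign is negative, and equals $\pi(a)-\theta$ otherwise.
Refining the period by $\kappa$ proves the claim.

A polynomial has constant sign beyond a computable point.
Hence the truth value of $\psi(a)$ is periodic beyond a computable threshold, with a computable period.
The same holds for $\psi(-a)$, so it suffices to test finitely many values.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:oracle}]
By the proof of Theorem~\ref{thm:main}, validity is equivalent to a computable instance of (E), so it is in $\Pi^0_2$.

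For hardness, recall that the set of indices $c$ of total computable functions is $\Pi^0_2$-complete~\cite{Rog67}.
By MRDP and the four-square theorem, there is a polynomial $U$ such that machine $c$ halts on $|x|$ if and only if $U(c,x,\bar y)=0$ for some integers $\bar y$.
Let
\[
C_c=\Local{\bar y}{\big(\Ite{U(c,x,\bar y)=0}{\Tick{1}}{\Skip}\big)}.
\]
Every run of $C_c$ preserves the state and has cost $0$ or $1$.
A run of cost $1$ exists from $\sigma$ exactly when machine $c$ halts on $|\sigma(x)|$, and its high-water mark is $1$.
Thus, in either direction and at either level, $\tri{\pair{\mathsf{true}}{1}}{C_c}{\pair{\mathsf{true}}{0}}{L}$ is valid if and only if machine $c$ is total.
This proves item 1.

By Lemma~\ref{lem:onevar}, the true sentences $\forall\bar y\,\exists a.\,\psi$ with $\psi$ quantifier-free form a $\Pi^0_1$ set.
So in a calculus as in item 2, truth of side conditions is $\Sigma^0_2$.
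Derivability asserts that there exists a well-formed derivation whose finitely many side conditions are true, and it is therefore $\Sigma^0_2$ as well.
A $\Sigma^0_2$ set cannot be $\Pi^0_2$-complete.\qed
\end{proof}

\subsection{Necessity of Division}\label{app:division}

\begin{proof}[of Theorem~\ref{thm:division}]
Running $s^2$ iterations from $x=y=0$ with resource $s^2$ ends with $x=0$, $y=s^2$, and resource $0$.
This proves validity in all four cases.

Suppose that there is a derivation whose assertions divide only by positive numerals.
There are no procedures, so \textsc{(Rec)} only repeats its premise.
Condition (E) shows that the context $\Phi$ is satisfiable, which excludes \textsc{(Absurd)} as the source of the triple for $W$.
Hence the premise of \textsc{(Root)} comes by consequence steps from an instance of \textsc{(Loop)}.
Let $k$ be its count and $S(n)$ the formula in its subvariant.

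Fix an integer $\varsigma\ge2$.
Consider only states in which $s=\varsigma$ and all variables other than $x,y,s$ are $0$.
The loop body is deterministic and changes only $x$ and $y$.
Write such states as $(x,y)$, and put $\sigma_n=(n\bmod\varsigma,n)$.
We claim that for some valuation $\eta$,
\begin{equation}\label{eq:multiples}
(0,n)\vDash S(n)\quad\Longleftrightarrow\quad\varsigma\text{ divides }n,\qquad\text{for all }0\le n\le\varsigma^2.
\end{equation}
\begin{itemize}
\item \textbf{Case} $d=\Bw$.
Apply (E) to $(\sigma_0,\varsigma^2)$.
This gives $\eta$ satisfying $\Phi$, with $\sigma_0\vDash S(0)$, such that $\Theta$ holds on all the states under consideration.
By (U), only $(0,\varsigma^2)$ can satisfy $S(k)$.
Soundness of the loop premise gives $\sigma_n\vDash S(n)$ for all $n\le k$, and therefore $k=\varsigma^2$.
Conversely, if $(0,n)\vDash S(n)$, then $k-n$ further iterations lead to a state satisfying $S(k)$.
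That state has $x=(k-n)\bmod\varsigma$, so $\varsigma$ divides $n$.

\item \textbf{Case} $d=\Fw$.
Apply (E) to $(\sigma_{\varsigma^2},0)$.
This gives $\eta$ satisfying $\Phi$, with $\sigma_{\varsigma^2}\vDash S(k)$, such that $\Theta$ holds on all the states under consideration.
By (U), only $\sigma_0$ can satisfy $S(0)$.
By soundness of the loop premise, a state satisfying $S(n)$ with $0\le n\le k$ is reached from $\sigma_0$ in $n$ iterations, so it is $\sigma_n$.
Thus $k=\varsigma^2$.
Taking predecessors from $\sigma_k$ shows that $\sigma_n\vDash S(n)$ for all $n\le k$.
\end{itemize}
Both cases give~\eqref{eq:multiples}.

Let $\chi(n)$ be $S(n)$ with $0$ substituted for $x$ and $n$ for $y$.
There is an integer $M\ge1$, depending only on the syntax of $\chi$, with the following property.
Whatever integer values the other variables take, substituting $n=Mt$ turns each term of $\chi$ into a polynomial in $\Z[t]$, whose degree is bounded in terms of $\chi$ alone.
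This follows by induction on terms, passing to a common multiple at each binary operation.
For division by a numeral $c>0$, use that for $g\in\Z[t]$,
\[
g(ct)\Div c=\lfloor g(0)/c\rfloor+\big(g(ct)-g(0)\big)/c,
\]
and that the right-hand side lies in $\Z[t]$.

A nonzero polynomial has no more real roots than its degree.
So the number of times the truth value of $\chi(Mt)$ changes, as $t$ increases, is bounded independently of $\varsigma$ and $\eta$.
Now let $\varsigma$ be a prime larger than $M$.
By~\eqref{eq:multiples}, for $0\le t\le\varsigma^2/M$ the formula $\chi(Mt)$ holds exactly when $\varsigma$ divides $t$.
Its truth value thus changes at least $\lfloor\varsigma/M\rfloor$ times, which is a contradiction for large $\varsigma$.\qed
\end{proof}

\end{document}
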